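\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathcal I}
\newcommand{\Sec}{\mathcal S^0}
\newcommand{\SH}{\mathcal{SH}_L^\infty}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dt}{\frac{dt}{|t|}}
\newcommand{\Av}{\operatorname{Av}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Best constants in the $H^\infty$ functional calculus]
{Best constants in the $H^\infty$ functional calculus on the $S$-spectrum for quaternionic operators and for $n$-tuples of operators}
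\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quadratic estimates for a sectorial quaternionic operator and for its adjoint are known to imply that its $H^\infty$ functional calculus is bounded. In this paper we find the best constant in this theorem, for all bounded left slice hyperholomorphic functions and over every Clifford algebra $\R_n$. When the quadratic estimates are taken with respect to the square root of the Poisson kernel of the sector, the constant is $2$ for the quaternions. For $\R_n$ it is $2^{n/2}$, except when $n\equiv1\pmod 4$, in which case it is $2^{(n-1)/2}$. It cannot be lowered even for tuples of real matrices. For commuting tuples, on the contrary, there is a bound independent of $n$ in terms of the operator norm of $\R_n$. We also treat Banach spaces. Under a weak quadratic estimate the best quaternionic constant is $3\pi/4$, and for Clifford modules over a space of type $p$ the constant is $O(2^{n/p})$, with optimal exponent. The results hold for sectorial and for bisectorial operators.
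\end{abstract}

\maketitle

\section{Introduction}

A theorem of A. McIntosh \cite{McI} states that an injective sectorial operator on a complex Hilbert space has a bounded $H^\infty$ functional calculus exactly when the operator and its adjoint satisfy quadratic estimates. In Banach spaces the same role is played by the weak quadratic estimates of Cowling, Doust, McIntosh and Yagi \cite{CDMY}. We refer to \cite{ADM,Haase,HNVW} for the complex theory and its applications.

Alpay, Colombo, Qian and Sabadini \cite{ACQS} constructed the $H^\infty$ functional calculus on the $S$-spectrum. It applies to quaternionic operators and to tuples $(T_0,\dots,T_n)$ of noncommuting operators, written as paravector operators $T=T_0+e_1T_1+\dots+e_nT_n$ over the Clifford algebra $\R_n$. Their boundedness theorem \cite[Theorem 6.3]{ACQS} concerns a quaternionic Hilbert space. Let $\beta(T,\psi)$ be the least constant in the quadratic estimate
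\[
\Big(\int_0^\infty\|\psi(tT)u\|^2\,\frac{dt}{t}\Big)^{1/2}\le\beta(T,\psi)\|u\|.
\]
Suppose that $\beta(T,\psi)$ and $\beta(T^*,\widetilde\psi)$ are finite for two decaying intrinsic functions which are positive on $(0,\infty)$. The theorem then gives $\|f(T)\|\le C\|f\|_\infty$ for all bounded left slice hyperholomorphic $f$ on the sector, with an unspecified constant $C$ that depends on $T$.

Colombo, Mantovani and Schlosser \cite[Theorem 4.7]{CMS} later proved that quadratic estimates are necessary and sufficient for bisectorial operators on Hilbert modules over $\R_n$, and Mantovani and Schlosser \cite{MS2} showed that the calculus of an $m$-accretive operator is contractive. These two results, which are the closest ones we know of, concern intrinsic functions only.

A left slice hyperholomorphic function has $2^n$ intrinsic components, so a bound for intrinsic functions extends to all functions at the price of a factor $2^n$. It is not clear in advance whether any price has to be paid. The difficulty is that the values of $f$ act by left multiplication and do not commute with $T$. They cannot be moved between the two square functions, as is done in McIntosh's proof. Our purpose is to determine the true price.

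To describe the results, let $\mu$ be the angle of the sector on which $f$ is defined and put
\begin{equation}\label{kappa}
\psi_\mu(s)=\Big(\frac1\mu\,\frac{s^{\pi/(2\mu)}}{1+s^{\pi/\mu}}\Big)^{1/2},
\qquad
\kappa_n=\begin{cases}2^{n/2},& n\not\equiv1\pmod4,\\ 2^{(n-1)/2},& n\equiv1\pmod 4.\end{cases}
\end{equation}
The function $\psi_\mu^2$ is a Poisson kernel of the sector. The quaternions correspond to $n=2$, so their constant is $\kappa_2=2$.
\begin{itemize}
\item[(i)] On every Hilbert module over $\R_n$ we have
\[
\|f(T)\|\le\kappa_n\,\beta(T,\psi_\mu)\,\beta(T^*,\psi_\mu)\,\|f\|_\infty
\]
(Theorem \ref{main}). No resolvent bound enters the constant. For arbitrary nonzero decaying $\psi,\widetilde\psi$ the inequality holds with an additional factor that does not depend on $n$ (Theorem \ref{general}).
\item[(ii)] For every $n$ and every $\mu$ the constant $\kappa_n$ is the best possible, even for positive definite paravector operators whose components are real matrices. On a double sector, and for $n\ge2$, it is also the best possible for self-adjoint operators $e_1T_1+\dots+e_nT_n$ (Theorem \ref{tuples}).
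\item[(iii)] If the values of $f$ are measured in the operator norm of $\R_n$, the best constant for noncommuting tuples is $2^{\lfloor n/2\rfloor}$. For commuting tuples it is at most $\sqrt5$ (Theorem \ref{commuting}).
\item[(iv)] On an arbitrary quaternionic Banach space, a weak quadratic estimate with constant $W$ gives $\|f(T)\|\le\frac{3\pi}{4}W\|f\|_\infty$, and $3\pi/4$ is the best possible (Theorem \ref{quatbanach}). On the Clifford module over a Banach space of type $p$, passing from intrinsic functions to all functions on the same sector costs a factor $O(2^{n/p})$, and the exponent is optimal (Theorem \ref{typep}).
\end{itemize}
For general $\psi,\widetilde\psi$, and for commuting tuples, we obtain the order of growth in $n$ but not the exact constant.

Several of our tools come from elsewhere. Representing the complex calculus by boundary values goes back to \cite{BdL,CDMY}, and the Poisson representation is studied in \cite{HH}. The reduction of the intrinsic calculus to the complex one is known, see \cite{Gantner,Vas}. Lemma \ref{twist} is an inequality of Pimsner--Popa type \cite{PP}, and the vectors which make it sharp are the Clifford version of those used in dense coding \cite{BW}. To pass to paravector operators we use a form of the linearization trick, compare \cite{HT}, built on the quadratic form of Kitaev's clock construction \cite{KSV}. The number $3\pi/4$ is the $1$-summing norm of the identity of Euclidean $\R^4$, see \cite{Gordon}. The result for spaces of type $p$ rests on an extension theorem of Bourgain \cite{Bourgain}.

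The paper is organized as follows. Section \ref{sec2} fixes the setting and contains an interpolation lemma. In Section \ref{sec3} we represent $f(T)$ by a Poisson integral. Section \ref{sec4} treats Hilbert modules and Section \ref{sec5} treats Banach modules. Section \ref{sec6} deals with tuples of operators, first noncommuting and then commuting.

\section{Preliminary results on functions and operators}\label{sec2}

We follow \cite{ACQS,CSS}, and \cite{MS1} for the bisectorial case. Let $n\ge1$. The algebra $\R_n$ is generated by anticommuting units $e_1,\dots,e_n$ with $e_j^2=-1$. The products $e_A$, $A\subseteq\{1,\dots,n\}$, are an orthonormal basis for the Euclidean norm $|\cdot|$, and conjugation is the linear map with $\bar e_A=e_A^{-1}$. We write $|a|_\op$ for the norm of the operator $b\mapsto ab$ on $\R_n$. Thus $|a|\le|a|_\op$, with equality when $a$ is a paravector or one of the $e_A$, and for every $a$ when $n\le2$.

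The variable $s$ is a paravector and $\Sph$ is the sphere of imaginary unit paravectors. In the quaternionic case we identify $\HH$ with $\R_2$, let $s$ range over $\HH$, and let $\Sph$ be the sphere of all imaginary unit quaternions. The proofs below cover this case without change. The imaginary unit of $\C$ is denoted by $\iota$.

We treat two situations at once. In the \emph{sectorial case} we put $G=(0,\infty)$ and $\mu_0=\pi$. In the \emph{bisectorial case} we put $G=\R\setminus\{0\}$ and $\mu_0=\pi/2$. For $0<\mu\le\mu_0$ let
\[
\Sigma_\mu=\{te^{\iota\vartheta}: t\in G,\ |\vartheta|<\mu\},\qquad
\Sec_\mu=\{te^{i\vartheta}: t\in G,\ |\vartheta|<\mu,\ i\in\Sph\}.
\]
Intrinsic functions on $\Sec_\mu$ are identified with the holomorphic functions $g$ on $\Sigma_\mu$ such that $g(\bar z)=\overline{g(z)}$. By the Representation Formula, the left slice hyperholomorphic functions are the sums $f=\sum_Af_Ae_A$ with all $f_A$ intrinsic. For $s=x+iy$ and $z=x+\iota y$ we have
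\begin{equation}\label{components}
\sum_A\Re f_A(z)\,e_A=\frac{f(s)+f(\bar s)}2,\qquad
\sum_A|f_A(z)|^2=\frac{|f(s)|^2+|f(\bar s)|^2}{2},
\end{equation}
the second identity being the parallelogram law. We denote by $\SH(\Sec_\mu)$ the space of bounded left slice hyperholomorphic functions, and we set
\[
\|f\|_\infty=\sup_{s\in\Sec_\mu}|f(s)|,\qquad \|f\|_{\infty,\op}=\sup_{s\in\Sec_\mu}|f(s)|_\op .
\]
The subspace $\Psi_L(\Sec_\mu)$ consists of the functions with $|f(s)|\le c\min\{|s|^\alpha,|s|^{-\alpha}\}$ for some $c,\alpha>0$. Its intrinsic elements form $\Psi(\Sec_\mu)$.

A \emph{Banach module} $V$ is a real Banach space with commuting left and right actions of $\R_n$ in which the $e_A$ act isometrically. We write $\langle u,v\rangle$ for the pairing of $V$ with its real dual $V'$. A \emph{quaternionic Banach space} is a Banach module over $\HH$ with $\|au\|=\|ua\|=|a|\|u\|$. For a real Banach space $X$ we give $X\otimes\R_n$ the norm used in \cite{CMSright},
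\begin{equation}\label{norm}
\Big\|\sum_Au_A\otimes e_A\Big\|^2=\sum_A\|u_A\|_X^2 .
\end{equation}
If $X=H$ is a real Hilbert space we call $H\otimes\R_n$ a \emph{Hilbert module}, and $\langle\cdot,\cdot\rangle$ is then its real inner product. Left multiplication by $a$ on a Hilbert module has norm $|a|_\op$, and its adjoint is left multiplication by $\bar a$. A quaternionic Hilbert space made two-sided by a Hilbert basis, as in \cite{ACQS}, is a Hilbert module.

For a closed right linear operator $T$, the $S$-resolvent set consists of those $s$ for which $Q_s(T)=(T^2-2\Re(s)T+|s|^2\id)^{-1}$ exists as a bounded operator on $V$. On this set $S_L^{-1}(s,T)=Q_s(T)\bar s-TQ_s(T)$. In a product of operators, a Clifford number always stands for left multiplication.

\begin{definition}[The class $\Omega$]
Let $0\le\omega<\mu_0$. A closed, densely defined, right linear operator $T$ is of type $\omega$ if, for every $\vartheta\in(\omega,\mu_0)$, all nonzero $s\notin\Sec_\vartheta$ belong to its $S$-resolvent set and $|s|\,\|S_L^{-1}(s,T)\|$ is bounded for such $s$. We write $T\in\Omega$ if, in addition, $T$ is injective and has dense range.
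\end{definition}

From now on $0\le\omega<\mu\le\mu_0$ are fixed. For $T\in\Omega$ and $f\in\Psi_L(\Sec_\mu)$ one sets
\begin{equation}\label{cauchy}
f(T)=\frac1{2\pi}\int_{\partial(\Sec_\theta\cap\C_i)}S_L^{-1}(s,T)\,ds_i\,f(s),\qquad ds_i=-i\,ds,\quad\omega<\theta<\mu .
\end{equation}
For bounded $f$ one sets $f(T)=\eta(T)^{-1}(\eta f)(T)$, working on a slightly smaller sector if $\mu=\mu_0$. The result does not depend on the intrinsic regularizer $\eta$. We may take $\eta(s)=s(1+s)^{-2}$ in the sectorial case and $\eta(s)=s(1+s^2)^{-1}$ in the bisectorial case. The range of $\eta(T)$ is $\mathcal D(T)\cap\operatorname{Ran}(T)$, which is dense. By $g(tT)$ we mean the function $s\mapsto g(ts)$ applied to $T$.

\begin{lemma}\label{complex}
A closed, densely defined, right linear operator $T$ is of type $\omega$ if and only if its complexification $T_\C$ is sectorial, respectively bisectorial, of angle $\omega$. If $T\in\Omega$ and $g$ is bounded and intrinsic, then $g(T_\C)$ is the complexification of $g(T)$. If $f\in\SH(\Sec_\mu)$ and all the $f_A(T)$ are bounded operators on $V$, then
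\begin{equation}\label{split}
f(T)=\sum_Af_A(T)e_A .
\end{equation}
\end{lemma}

\begin{proof}
Let $s=x+iy$ and $z=x+\iota y$. The complexification of $T^2-2xT+|s|^2\id$ is $(z-T_\C)(\bar z-T_\C)$, so it is invertible exactly when $z-T_\C$ is. With $R'=(x-T)Q_s(T)$ and $R''=-yQ_s(T)$ we have
\[
(z-T_\C)^{-1}=R'+\iota R'',\qquad S_L^{-1}(s,T)=R'+R''i,\qquad S_L^{-1}(\bar s,T)=R'-R''i .
\]
Hence the two kinds of resolvent bounds are equivalent.

Let $g\in\Psi(\Sec_\mu)$. On the upper half of the contour write $ds_i\,g(s)=(p+iq)\,d\tau$ with $p,q$ real. The conjugate point gives $(p-iq)\,d\tau$, so the two points together contribute $2(pR'-qR'')\,d\tau$ to the integral in \eqref{cauchy}. They contribute the same to the Cauchy integral for $g(T_\C)$. This proves the second assertion for $g\in\Psi(\Sec_\mu)$, and regularization gives it in general.

Finally, \eqref{cauchy} yields $(\eta f)(T)=\sum_A(\eta f_A)(T)e_A=\eta(T)\sum_Af_A(T)e_A$, which is \eqref{split}.
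\end{proof}

In particular the calculus is multiplicative on $\Psi(\Sec_\mu)$. On a Hilbert module we have $T^*\in\Omega$ and $g(T^*)=g(T)^*$ for $g\in\Psi(\Sec_\mu)$. If $T=\sum_k\lambda_kP_k$ is a finite sum, with $\lambda_k\in G$ and complementary right linear projections $P_k$, then \eqref{split} becomes
\begin{equation}\label{diag}
f(T)=\sum_kP_k\,f(\lambda_k).
\end{equation}

\begin{definition}
For $T\in\Omega$ let $L_\mu(T)\in[0,\infty]$ be the least constant such that every $f\in\SH(\Sec_\mu)$ gives a bounded operator with $\|f(T)\|\le L_\mu(T)\|f\|_\infty$. We define $L_\mu^\op(T)$ in the same way with $\|f\|_{\infty,\op}$, and $K_\mu(T)$ in the same way with intrinsic functions only.
\end{definition}

By \eqref{components} and \eqref{split} we have $K_\mu(T)\le L^\op_\mu(T)\le L_\mu(T)\le2^nK_\mu(T)$. All our lower bounds use the following lemma.

\begin{lemma}[Interpolation]\label{interp}
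Let $N\in\mathbb N$ and $\varepsilon>0$. There are $0<\lambda_1<\dots<\lambda_N$ such that for all $a_1,\dots,a_N\in\R_n$ some $f\in\Psi_L(\Sec_\mu)$ satisfies
\[
f(\lambda_k)=a_k,\qquad\|f\|_\infty\le(1+\varepsilon)\max_k|a_k|,\qquad\|f\|_{\infty,\op}\le(1+\varepsilon)\max_k|a_k|_\op .
\]
In the bisectorial case the values $f(-\lambda_k)$ can be prescribed too, the maxima being taken over all $2N$ values.
\end{lemma}

\begin{proof}
The two halves of a double sector can be treated independently, so we consider one sector. For $0<\delta<1/2$ the function $g(z)=1/\cosh(\delta\log z)$ belongs to $\Psi(\Sec_\mu)$, and it satisfies $g(1)=1$ and $|g(z)|\le g(|z|)/\cos(\delta\pi)$. Put $\lambda_k=\lambda^k$ and let $\lambda\to\infty$. At most one of the numbers $|z|/\lambda_k$ lies in $(\lambda^{-1/2},\lambda^{1/2})$, so
\[
\sup_z\sum_{k=1}^N|g(z/\lambda_k)|\le\frac{1+o(1)}{\cos(\delta\pi)} .
\]
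The real matrix $(g(\lambda_k/\lambda_l))_{k,l}$ tends to the identity, and so does its inverse $(c_{lk})$. The function $f(s)=\sum_{l,k}g(s/\lambda_l)c_{lk}a_k$ has the prescribed values. It obeys both bounds if we take first $\delta$ small and then $\lambda$ large.
\end{proof}

\section{A Poisson formula for the $H^\infty$ functional calculus}\label{sec3}

For $|\arg z|<\mu$ we set
\[
\varphi_\mu(z)=\frac{1}{2\mu\cosh\big(\frac{\pi}{2\mu}\log z\big)},\qquad\psi_\mu(z)=\varphi_\mu(z)^{1/2}.
\]
The function $\varphi_\mu$ has positive real part, so the principal square root is defined, and it agrees with \eqref{kappa}. In the bisectorial case both functions are extended by zero to the left half of $\Sigma_\mu$. We have $\int_G\varphi_\mu(t)\,dt/|t|=1$. Since $|\cosh(x+\iota y)|\ge\cosh x\cos y$, both functions belong to $\Psi(\Sec_\theta)$ for every $\theta<\mu$, and
\begin{equation}\label{poissonbound}
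\int_G|\varphi_\mu(tz)|\,\dt\le\frac1{\cos\frac{\pi\theta}{2\mu}},\qquad z\in\Sigma_\theta .
\end{equation}
So $\varphi_\mu(tT)=\psi_\mu(tT)^2$ is a bounded operator, and it depends continuously on $t\in G$.

\begin{definition}[Quadratic and weak quadratic estimates]
Let $T\in\Omega$ act on a Banach module $V$. We denote by $W_\mu(T)\in[0,\infty]$ the least constant such that
\[
\int_G|\langle\varphi_\mu(tT)u,v\rangle|\,\dt\le W_\mu(T)\|u\|\|v\|,\qquad u\in V,\ v\in V'.
\]
If $V$ is a Hilbert module and $\psi\in\Psi(\Sec_\theta)$ for some $\theta>\omega$, we denote by $\beta(T,\psi)\in[0,\infty]$ the least constant such that
\[
\int_G\|\psi(tT)u\|^2\,\dt\le\beta(T,\psi)^2\|u\|^2,\qquad u\in V.
\]
\end{definition}

On a Hilbert module the Cauchy--Schwarz inequality gives $W_\mu(T)\le\beta(T,\psi_\mu)\beta(T^*,\psi_\mu)$.

For $f\in\SH(\Sec_\mu)$ we define
\[
b_f(t)=\lim_{\theta\uparrow\mu}\sum_A\Re f_A(t^{-1}e^{\iota\theta})\,e_A .
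\]
By Fatou's theorem the limit exists for almost every $t\in G$. The first identity in \eqref{components} shows that
\begin{equation}\label{bf}
|b_f(t)|\le\|f\|_\infty,\qquad|b_f(t)|_\op\le\|f\|_{\infty,\op}.
\end{equation}

\begin{proposition}\label{poisson}
Let $T\in\Omega$ act on a Banach module and let $\omega<\theta<\mu$. Then
\begin{equation}\label{KW}
K_\mu(T)\le W_\mu(T)\le\frac{K_\theta(T)}{\cos\frac{\pi\theta}{2\mu}} .
\end{equation}
If $W_\mu(T)<\infty$, then for every $f\in\SH(\Sec_\mu)$ the operator $f(T)$ is bounded and
\begin{equation}\label{rep}
\langle f(T)u,v\rangle=\int_G\langle\varphi_\mu(tT)\,b_f(t)u,v\rangle\,\dt,\qquad u\in V,\ v\in V'.
\end{equation}
\end{proposition}

\begin{proof}
Let $g$ be bounded and intrinsic, so that $b_g$ is real valued. We claim that
\begin{equation}\label{scalarrep}
g(z)=\int_G\varphi_\mu(tz)\,b_g(t)\,\dt,\qquad z\in\Sigma_\mu .
\end{equation}
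The harmonic measure of the strip $|\operatorname{Im}w|<\mu$, seen from a real point $x$, has density $\frac12\varphi_\mu(e^{x-\tau})$ at each of the boundary points $\tau\pm\iota\mu$. The Poisson formula for $g(e^w)$ is therefore \eqref{scalarrep} for $z>0$. In the bisectorial case the same formula for $g(-e^w)$ gives \eqref{scalarrep} for $z<0$. Both sides are holomorphic, so the claim follows.

Assume that $W_\mu(T)<\infty$, and let $g_k$ be the integral in \eqref{scalarrep} restricted to $1/k\le|t|\le k$. The functions $g_k$ belong to $\Psi(\Sec_\theta)$, they are uniformly bounded there by \eqref{poissonbound}, and they converge pointwise to $g$. By Fubini's theorem $g_k(T)$ is the corresponding truncated integral of $\varphi_\mu(tT)b_g(t)$, whence $\|g_k(T)\|\le W_\mu(T)\|g\|_\infty$. Dominated convergence in \eqref{cauchy} shows that
\[
g_k(T)\eta(T)=\eta(T)g_k(T)\longrightarrow(\eta g)(T)
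\]
in norm. As $\eta(T)$ has dense range, $g_k(T)$ converges strongly to a bounded operator $B$ with $\eta(T)B=(\eta g)(T)$. That is, $B=g(T)$. This proves the first inequality in \eqref{KW}, and \eqref{rep} for intrinsic functions. The general case of \eqref{rep} follows from \eqref{split}, because $b_f=\sum_Ab_{f_A}e_A$.

For the second inequality, note that
\begin{equation}\label{Wsup}
W_\mu(T)=\sup_h\Big\|\int_G\varphi_\mu(tT)h(t)\,\dt\Big\|,
\end{equation}
where $h:G\to[-1,1]$ is measurable with compact support. By \eqref{poissonbound}, each of these integrals is $g(T)$ for some $g\in\Psi(\Sec_\theta)$ bounded by $1/\cos\frac{\pi\theta}{2\mu}$.
\end{proof}

Thus, as in the complex case \cite{CDMY}, the weak quadratic estimate is necessary and sufficient for the boundedness of the calculus, up to an arbitrarily small change of the angle.

\section{Quadratic estimates and the best constant in Hilbert modules}\label{sec4}

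In this section $V=H\otimes\R_n$. We put $m=2\lfloor n/2\rfloor$ and $[m]=\{1,\dots,m\}$. If $n$ is odd, the element $\varpi=e_1\cdots e_n$ is central, with $\varpi^2=-1$ for $n\equiv1$ and $\varpi^2=1$ for $n\equiv3\pmod4$. Let $\mathcal Z=\R$ for even $n$ and $\mathcal Z=\R+\R\varpi$ for odd $n$. Every $a\in\R_n$ can be written uniquely as
\begin{equation}\label{centre}
a=\sum_{A\subseteq[m]}c_Ae_A,\qquad c_A\in\mathcal Z,\qquad\text{and then}\quad|a|^2=\sum_{A\subseteq[m]}|c_A|^2 .
\end{equation}
Since $m$ is even, each $e_A$ with $\emptyset\ne A\subseteq[m]$ anticommutes with some $e_j$, $j\in[m]$: take $j\in A$ if $|A|$ is even and $j\notin A$ if $|A|$ is odd. Consequently
\begin{equation}\label{av}
\Av(a):=2^{-m}\sum_{B\subseteq[m]}\bar e_B\,a\,e_B=c_\emptyset .
\end{equation}

The next lemma measures what a quadratic estimate loses when a variable Clifford number is inserted in it.

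\begin{lemma}\label{twist}
Let $(X_t)_{t\in G}$ be a continuous family of bounded right linear operators on $V$ such that $\int_G\|X_tu\|^2\,dt/|t|\le\beta^2\|u\|^2$ for all $u$. Let $b:G\to\R_n$ be bounded and measurable. Then
\[
\Big(\int_G\|X_t\,b(t)u\|^2\,\dt\Big)^{1/2}\le\beta\,\|u\|\,\min\Big\{\kappa_n\sup_t|b(t)|,\ 2^{m/2}\sup_t|b(t)|_\op\Big\}.
\]
\end{lemma}

\begin{proof}
For $a$ as in \eqref{centre} put $N(a)^2=\big|\sum_Ac_A\bar c_A\big|_\op$. This is the squared norm of the row operator $(x_A)\mapsto\sum_Ac_Ax_A$. A central element acts in the same way on the left and on the right of $V$, so it commutes with $X_t$. Therefore
\[
\|X_tau\|^2=\Big\|\sum_{A\subseteq[m]}c_AX_te_Au\Big\|^2\le N(a)^2\sum_{A\subseteq[m]}\|X_te_Au\|^2 .
\]
We take $a=b(t)$ and apply the hypothesis to the $2^m$ vectors $e_Au$, which do not depend on $t$. This gives
\[
\int_G\|X_tb(t)u\|^2\,\dt\le2^m\beta^2\|u\|^2\sup_tN(b(t))^2 .
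\]
It remains to estimate $N(a)$. By \eqref{av} we have $\sum_Ac_A\bar c_A=\Av(a\bar a)$, and hence $N(a)\le|a|_\op$. If $n\not\equiv3\pmod4$, then $c\bar c=|c|^2$ for $c\in\mathcal Z$, so $N(a)=|a|$. If $n\equiv3\pmod4$ and $c=p+q\varpi$, then $c\bar c=p^2+q^2+2pq\varpi$ has norm at most $2|c|^2$, so $N(a)\le\sqrt2|a|$. In all cases $2^{m/2}N(a)\le\kappa_n|a|$.
\end{proof}

\begin{theorem}\label{main}
Let $T\in\Omega$ act on a Hilbert module over $\R_n$, and suppose that $\beta=\beta(T,\psi_\mu)$ and $\beta_*=\beta(T^*,\psi_\mu)$ are finite. Then $f(T)$ is bounded for every $f\in\SH(\Sec_\mu)$, and
\[
\|f(T)\|\le\kappa_n\,\beta\beta_*\,\|f\|_\infty,\qquad
\|f(T)\|\le2^{\lfloor n/2\rfloor}\,\beta\beta_*\,\|f\|_{\infty,\op}.
\]
Both constants are the best possible, for every $n$ and every $\mu$. In particular, the best constant on quaternionic Hilbert spaces is $2$.
\end{theorem}

\begin{proof}
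Since $W_\mu(T)\le\beta\beta_*$, Proposition \ref{poisson} applies. With $X_t=\psi_\mu(tT)$ it gives
\[
|\langle f(T)u,v\rangle|\le\int_G|\langle X_tb_f(t)u,X_t^*v\rangle|\,\dt
\le\beta_*\|v\|\Big(\int_G\|X_tb_f(t)u\|^2\,\dt\Big)^{1/2}.
\]
The two inequalities follow from Lemma \ref{twist} and \eqref{bf}.

If $S$ is self-adjoint on a finite dimensional Hilbert module and its eigenvalues lie in $G$, then $S$ is of type $0$ and
\begin{equation}\label{betaone}
\beta(S,\psi_\mu)=\beta(S^*,\psi_\mu)=1,
\end{equation}
because $\int_G\psi_\mu(t\lambda)^2\,dt/|t|=1$ for $\lambda\in G$. So optimality is a consequence of the next proposition.
\end{proof}

Let $J$ be the orthogonal involution of $V$ given by $J(h\otimes e_A)=(-1)^{|A|}h\otimes e_A$. A bounded right linear operator has the form $S=\sum_AS_A\otimes e_A$, with real operators $S_A$ on $H$, and $JSJ=\sum_A(-1)^{|A|}S_A\otimes e_A$. We call $S$ \emph{even} if $JSJ=S$ and \emph{odd} if $JSJ=-S$.

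\begin{proposition}\label{extremal}
Let $\varepsilon>0$. There are a positive definite operator $S$ on a finite dimensional Hilbert module and nonzero functions $f,\tilde f\in\Psi_L(\Sec_\mu)$ such that
\[
\|f(S)\|\ge\frac{\kappa_n}{1+\varepsilon}\|f\|_\infty,\qquad
\|\tilde f(S)\|\ge\frac{2^{\lfloor n/2\rfloor}}{1+\varepsilon}\|\tilde f\|_{\infty,\op}.
\]
In the bisectorial case, if $n\ge2$, one can instead take $S$ self-adjoint, invertible and odd.
\end{proposition}

\begin{proof}
Let $H$ have the orthonormal basis $(\delta_B)_{B\subseteq[m]}$, and put
\[
u=2^{-m/2}\sum_{B\subseteq[m]}\delta_B\otimes e_B,\qquad u_A=e_Au\quad(A\subseteq[m]).
\]
For $a,a'\in\R_n$, formula \eqref{av} gives
\[
\langle u_Aa,u_{A'}a'\rangle=\langle a,\Av(\bar e_Ae_{A'})a'\rangle=
\begin{cases}\langle a,a'\rangle,&A=A',\\0,&A\ne A'.\end{cases}
\]
So the right submodules $u_A\R_n$ are mutually orthogonal, and by counting dimensions they span $V$. Let $P_A$ be the orthogonal projection onto $u_A\R_n$; it is right linear. Take $2^m$ points from Lemma \ref{interp}, label them $\lambda_A$, and set $S=\sum_A\lambda_AP_A$.

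Choose $\tilde f$ by that lemma with $\tilde f(\lambda_A)=e_A$, so that $\|\tilde f\|_\infty\le\|\tilde f\|_{\infty,\op}\le1+\varepsilon$. By \eqref{diag},
\[
\tilde f(S)u=\sum_AP_Ae_Au=\sum_Au_A ,
\]
and this vector has norm $2^{m/2}$. This proves the second inequality. It also proves the first one, with $f=\tilde f$, when $n\not\equiv3\pmod4$. When $n\equiv3\pmod4$, the element $c=(1+\varpi)/2$ is a central idempotent with $|c|=2^{-1/2}$. Choose $f$ with $f(\lambda_A)=e_Ac$ and $\|f\|_\infty\le(1+\varepsilon)2^{-1/2}$. Then $f(S)(uc)=\sum_Au_Ac$ has norm $2^{m/2}\|uc\|$, and $2^{(m+1)/2}=\kappa_n$.

For the last assertion let $n\ge2$ and $w=e_1\cdots e_m$. The element $w$ anticommutes with $e_1,\dots,e_m$, so $Ju=wuw^{-1}$. Hence $Ju_A=\pm u_{A^c}w^{-1}$, where $A^c=[m]\setminus A\ne A$, and therefore $JP_AJ=P_{A^c}$. Using the points $\pm\lambda_k$ of Lemma \ref{interp}, we can choose distinct numbers $\lambda_A$ with $\lambda_{A^c}=-\lambda_A$. Then $S$ is odd, and the rest of the argument is unchanged.
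\end{proof}

We now allow arbitrary functions in the quadratic estimates. For $\omega<\theta<\mu$ put
\[
M_\theta=\sup\{\|z(z-T_\C)^{-1}\|:0\ne z\in\partial\Sigma_\theta\}.
\]
By the proof of Lemma \ref{complex}, this is at most twice the corresponding bound for $|s|\,\|S_L^{-1}(s,T)\|$. It takes the same value for $T$ and for $T^*$.

\begin{theorem}\label{general}
Let $\psi,\widetilde\psi\in\Psi(\Sec_\mu)$ be nonzero and let $\omega<\theta<\mu$. There is a constant $C$, depending only on $\psi,\widetilde\psi,\theta$ and $\mu$, such that for every $n$ and every $T\in\Omega$ on a Hilbert module over $\R_n$,
\begin{gather}
L_\mu(T)\le C\,M_\theta^2\,2^{n/2}\,\beta(T,\psi)\,\beta(T^*,\widetilde\psi),\label{gen1}\\
\max\{\beta(T,\psi),\beta(T^*,\widetilde\psi)\}\le C\,K_\mu(T).\label{gen2}
\end{gather}
For no choice of $\psi,\widetilde\psi$ can the factor $2^{n/2}$ be replaced by $o(2^{n/2})$.
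\end{theorem}

\begin{proof}
We compare quadratic estimates in the usual way \cite{McI,ADM}. The number $c=\int_G\psi(t)^2\,dt/|t|$ is positive, and $\int_G\psi(tz)^2\,dt/|t|=c$ on $\Sigma_\mu$ by the identity theorem. Fubini's theorem in the Cauchy integral gives
\[
\psi_\mu(rT)u=\frac1c\int_G\big[\psi_\mu(rT)\psi(tT)\big]\psi(tT)u\,\dt,\qquad r\in G.
\]
Moreover $\|\psi_\mu(rT)\psi(tT)\|\le M_\theta\,k(r/t)$, where
\[
k(\tau)=\frac1{2\pi}\int_{\partial\Sigma_\theta}|\psi_\mu(\tau z)\psi(z)|\,\frac{|dz|}{|z|}
\]
belongs to $L^1(G,d\tau/|\tau|)$. Young's inequality on the group $G$ yields $\beta(T,\psi_\mu)\le c^{-1}M_\theta\|k\|_1\beta(T,\psi)$. The same argument applies to $T^*$ and $\widetilde\psi$, so \eqref{gen1} follows from Theorem \ref{main}.

The necessity of the quadratic estimates is known \cite{McI,CMS}, and we recall the argument. Let $D=\sup_z\sum_{j\in\mathbb Z}|\psi(2^jz)|$, which is finite, and let $\epsilon_j$ be independent random signs. For finite sums,
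\[
\sum_j\|\psi(2^jtT)u\|^2=\E\Big\|\sum_j\epsilon_j\psi(2^jtT)u\Big\|^2\le D^2K_\mu(T)^2\|u\|^2 .
\]
We integrate over $t\in G$ with $1\le|t|\le2$, and we do the same for the adjoints. This gives \eqref{gen2}.

Finally, the operators $S$ of Proposition \ref{extremal} have $M_\theta\le1/\sin\theta$, and their constants $\beta(S,\psi)$ and $\beta(S^*,\widetilde\psi)$ are the norms of $\psi$ and $\widetilde\psi$ in $L^2(G,dt/|t|)$. Since $L_\mu(S)\ge\kappa_n/(1+\varepsilon)$, the last assertion follows.
\end{proof}

\begin{remark}
For $n=2$ in the sectorial case, Theorem \ref{general} contains \cite[Theorem 6.3]{ACQS}. Positive definite operators are $m$-accretive, so Proposition \ref{extremal} also shows that for $n\ge2$ the contractivity theorem of \cite{MS2} does not extend to all left slice hyperholomorphic functions.
\end{remark}

\section{The $H^\infty$ functional calculus in Banach modules}\label{sec5}

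\subsection{Quaternionic Banach spaces}
Let $\sigma$ be the uniform probability measure on the unit sphere $S^3$ of $\HH$. One coordinate of a point of $S^3$ has density $\frac2\pi\sqrt{1-\tau^2}$ on $[-1,1]$, and therefore
\begin{equation}\label{sphere}
\int_{S^3}|\langle a,\xi\rangle|\,d\sigma(a)=\frac4{3\pi}|\xi|,\qquad\xi\in\HH .
\end{equation}

\begin{theorem}\label{quatbanach}
Let $T\in\Omega$ act on a quaternionic Banach space. Then
\[
L_\mu(T)\le\frac{3\pi}4\,W_\mu(T).
\]
For every $\mu$ the constant $3\pi/4$ is the best possible, even on finite dimensional quaternionic Hilbert spaces.
\end{theorem}

\begin{proof}
Assume that $W_\mu(T)<\infty$. Given $u\in V$ and $v\in V'$, define $\xi(t)\in\HH$ by $\langle a,\xi(t)\rangle=\langle\varphi_\mu(tT)au,v\rangle$ for $a\in\HH$. By \eqref{rep}, \eqref{bf} and \eqref{sphere},
\[
|\langle f(T)u,v\rangle|\le\|f\|_\infty\int_G|\xi(t)|\,\dt
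=\frac{3\pi}4\|f\|_\infty\int_{S^3}\int_G|\langle\varphi_\mu(tT)au,v\rangle|\,\dt\,d\sigma(a).
\]
The inner integral is at most $W_\mu(T)\|u\|\|v\|$, and the inequality is proved.

To prove optimality, let $\nu$ be a finitely supported probability measure on $S^3$ which is invariant under left multiplication by the eight elements $\pm e_A$. Put
\[
\gamma(\nu)=\max_{|b|=1}\int|\langle b,x\rangle|\,d\nu(x).
\]
Such measures approximate $\sigma$ weakly and the integrands are equicontinuous, so $\gamma(\nu)$ can be made arbitrarily close to $4/(3\pi)$.

Let $E$ be the real space $L^2(\nu)$, and let $\ell_b(x)=2\langle b,x\rangle$ for $b\in\HH$. Each orbit $\{\pm e_Ax\}$ consists of an orthonormal basis of $\HH$ and its negative. Hence $b\mapsto\ell_b$ is an isometry of $\HH$ into $E$, and its range is orthogonal to the constants. Let $\Pi$ be the orthogonal projection onto this range and $\Pi_0$ the one onto the constants. We let $\HH$ act on the range of $\Pi$ by $a\ell_b=\ell_{ab}$. The dimension of $E$ is divisible by $8$, so the kernel of $\Pi$ can be identified isometrically with some $\HH^k$, on which $\HH$ acts from the left. Now $V=E\otimes\HH$, with the left action on $E$, the right action on $\HH$ and the Euclidean norm, is a quaternionic Banach space. As a module over $\HH\otimes\HH^{\mathrm{opp}}\cong M_4(\R)$ it is an orthogonal sum of copies of $\HH$, so it is a quaternionic Hilbert space. An operator on $E$ extends to a right linear operator on $V$ with the same norm.

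By Lemma \ref{interp} there are distinct numbers $\lambda(x)>0$, for $x$ in the support of $\nu$, and $f\in\Psi_L(\Sec_\mu)$ with $f(\lambda(x))=x$ and $\|f\|_\infty\le1+\varepsilon$. For a real function $h$ let $D_h$ be multiplication by $h$ on $E$. For $M>1$ put
\[
R_M=M^{-1}\Pi+(\id-\Pi-\Pi_0)+M\Pi_0,\qquad T_M=R_MD_\lambda R_M^{-1}.
\]
The operator $T_M$ is invertible and of type $0$. As $M\to\infty$,
\[
M^{-2}R_MD_hR_M^{-1}\longrightarrow\Pi_0D_h\Pi\qquad\text{uniformly for }|h|\le1 .
\]
For such $h$ we have $\|\Pi_0D_h\Pi\|=\max_{|b|=1}|\int h\ell_b\,d\nu|\le2\gamma(\nu)$. Since $\varphi_\mu$ is nonnegative on $G$ and has integral $1$, each operator in \eqref{Wsup} has the form $R_MD_hR_M^{-1}$ with $|h|\le1$. Therefore
\[
\limsup_{M\to\infty}M^{-2}W_\mu(T_M)\le2\gamma(\nu).
\]
On the other hand, write $x=\sum_Ax_Ae_A$. By \eqref{split}, $M^{-2}f(T_M)$ tends to $\sum_A\Pi_0D_{x_A}\Pi e_A$. This operator maps the unit vector $\ell_1$ to
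\[
\sum_A\Pi_0(x_A\ell_{e_A})=\Pi_0\Big(2\sum_Ax_A^2\Big),
\]
which is the constant function $2$. So $\liminf_{M\to\infty}L_\mu(T_M)/W_\mu(T_M)\ge1/((1+\varepsilon)\gamma(\nu))$, and the right side can be made arbitrarily close to $3\pi/4$.
\end{proof}

\begin{remark}
Theorem \ref{main} might suggest that $L_\mu(T)\le2K_\mu(T)$ on every quaternionic Hilbert space. This is false, since $K_\mu(T_M)\le W_\mu(T_M)$ and $3\pi/4>2$.
\end{remark}

\subsection{Clifford modules}
We now compare $L_\mu(T)$ directly with $K_\mu(T)$, with no change of the angle. By \eqref{KW} this also bounds $L_\mu(T)$ in terms of $W_\mu(T)$. Let $\mathbb D$ be the unit disc and $\mathbb T$ the unit circle. We use the following result.

\begin{theorem}[Bourgain \cite{Bourgain}]\label{bourgain}
Every bounded linear operator from a reflexive subspace of $L^1(\mathbb T)$ into $H^\infty(\mathbb D)$ has a bounded linear extension to $L^1(\mathbb T)$.
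\end{theorem}

In what follows $\epsilon=(\epsilon_A)$ is a family of independent random signs.

\begin{lemma}\label{random}
There is an absolute constant $C_0$ with the following property. For every $f\in\SH(\Sec_\mu)$ there are intrinsic functions $g_\epsilon$ on $\Sec_\mu$, indexed by the choices of signs, such that $\|g_\epsilon\|_\infty\le C_0\|f\|_\infty$ and $f_A=\E(\epsilon_Ag_\epsilon)$ for all $A$.
\end{lemma}

\begin{proof}
Let $\mathcal R\subset L^1(\mathbb T)$ be the closed span of the Rademacher functions $r_j$. By Khintchine's inequality they are equivalent to the unit vector basis of $\ell^2$, so $\mathcal R$ is reflexive. By Theorem \ref{bourgain} and the open mapping theorem, operators from $\mathcal R$ into $H^\infty(\mathbb D)$ can be extended with their norm multiplied by at most an absolute constant.

Let $h_1,\dots,h_N\in H^\infty(\mathbb D)$ satisfy $\sum_j|h_j|^2\le1$. The map which sends $r_j$ to $h_j$ for $j\le N$, and to $0$ for $j>N$, has norm bounded by an absolute constant. So it has an extension $U$ with $\|U\|\le C_0$, where $C_0$ is absolute. For $\epsilon\in\{\pm1\}^N$ let $\chi_\epsilon$ be $2^N$ times the indicator function of $\{r_1=\epsilon_1,\dots,r_N=\epsilon_N\}$. Then $\|\chi_\epsilon\|_1=1$ and $r_j=\E(\epsilon_j\chi_\epsilon)$. Hence $\|U\chi_\epsilon\|_\infty\le C_0$ and $h_j=\E(\epsilon_jU\chi_\epsilon)$.

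We transfer this conformally to each component of $\Sigma_\mu$ and apply it to the functions $f_A/\|f\|_\infty$, as \eqref{components} allows. We obtain holomorphic functions $\tilde g_\epsilon$ with the required bound and averages. The functions $g_\epsilon(z)=\frac12\big(\tilde g_\epsilon(z)+\overline{\tilde g_\epsilon(\bar z)}\big)$ are intrinsic and have the same two properties.
\end{proof}

Recall that $X$ has type $p\in[1,2]$, with constant $\tau_p$, if $(\E\|\sum_j\epsilon_jx_j\|^2)^{1/2}\le\tau_p(\sum_j\|x_j\|^p)^{1/p}$ for all finite families in $X$.

\begin{theorem}\label{typep}
Let $T\in\Omega$ act on a Banach module $V$ over $\R_n$. Then
\[
L_\mu(T)\le C_0\,\rho(V)\,K_\mu(T),\qquad\text{where}\quad\rho(V)=\sup_{\|u\|=1}\E\Big\|\sum_A\epsilon_Ae_Au\Big\|.
\]
In particular, if $V=X\otimes\R_n$ has the norm \eqref{norm} and $X$ has type $p$, then
\[
L_\mu(T)\le C_0\,\tau_p\,2^{n/p}\,K_\mu(T).
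\]
The exponent is optimal. For $1\le p\le2\le q<\infty$ the space $X=\ell^q(\ell^p)$ has type $p$, and for every $n$ the supremum of $L_\mu(T)/K_\mu(T)$ on $X\otimes\R_n$ is at least $2^{n(1/p-1/q)}$.
\end{theorem}

\begin{proof}
Assume that $K_\mu(T)<\infty$. By \eqref{split} and Lemma \ref{random},
\[
f(T)u=\E\Big[g_\epsilon(T)\sum_A\epsilon_Ae_Au\Big],
\]
which gives the first inequality. Let $V=X\otimes\R_n$ and $d=2^n$. Each of the $d$ components of $\sum_A\epsilon_Ae_Au$ is a sum of all the components $u_B$ of $u$ with independent random signs. So H\"older's inequality gives
\[
\E\Big\|\sum_A\epsilon_Ae_Au\Big\|^2\le d\,\tau_p^2\Big(\sum_B\|u_B\|^p\Big)^{2/p}\le\tau_p^2\,d^{2/p}\|u\|^2,
\]
and the second inequality follows.

In $\ell^q(\ell^p)$ choose $d^2$ coordinate vectors $\delta_{B,C}$, indexed by pairs of subsets of $\{1,\dots,n\}$, so that
\[
\Big\|\sum_{B,C}x_{B,C}\delta_{B,C}\Big\|=\Big(\sum_C\Big(\sum_B|x_{B,C}|^p\Big)^{q/p}\Big)^{1/q}.
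\]
By Lemma \ref{interp} there are points $\lambda_{B,C}>0$ and a function $f$ with $f(\lambda_{B,C})=e_C\bar e_B$ and $\|f\|_\infty\le1+\varepsilon$. Let $T_0$ be the diagonal operator which multiplies $\delta_{B,C}$ by $\lambda_{B,C}$ and fixes the other coordinate vectors, and let $T=T_0\otimes1$. Then $K_\mu(T)=1$. For $u=\sum_{B,C}\delta_{B,C}\otimes e_B$ we get $f(T)u=\sum_{B,C}\delta_{B,C}\otimes e_C$ from \eqref{diag}. Thus $\|u\|=d^{1/2+1/q}$ and $\|f(T)u\|=d^{1/2+1/p}$.
\end{proof}

\section{Tuples of operators}\label{sec6}

We return to Hilbert modules. The operator $S$ of Proposition \ref{extremal} is a general Clifford operator, which may have $2^n$ components, whereas a paravector operator has only $n+1$. We show that the best constants are nevertheless the same for paravector operators, and that they drop when the components commute.

\subsection{Linearization}
Let $\mathcal E$ be a set of elements of the form $\pm e_A$ which contains $1$. By an \emph{$\mathcal E$-operator} we mean an operator $\sum_{e\in\mathcal E}T_e\otimes e$ with real operators $T_e$. The adjoint of an $\mathcal E$-operator is again one, and so is a block matrix of $\mathcal E$-operators.

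\begin{lemma}\label{linear}
Let $\dim H<\infty$. Let $S$ be a self-adjoint invertible operator on $V=H\otimes\R_n$ which belongs to $\mathcal B(H)\otimes\mathcal A$, where $\mathcal A$ is the algebra generated by $\mathcal E$. Then there are a finite dimensional real Hilbert space $H'$ and self-adjoint invertible $\mathcal E$-operators $T^{(k)}$ on $(H\oplus H')\otimes\R_n$ such that
\begin{equation}\label{limit}
(T^{(k)})^{-1}\longrightarrow S^{-1}\oplus0\qquad(k\to\infty).
\end{equation}
If $S$ is positive definite, then so are the $T^{(k)}$.
\end{lemma}

\begin{proof}
The orthogonal matrices span $\mathcal B(H)$ and form a symmetric set. So we can write $-S/2=\sum_lc_lU_l$, where $c_l>0$ and each $U_l$ is the tensor product of an orthogonal matrix with a product of elements of $\mathcal E$. Since $S$ is self-adjoint,
\[
S=-\sum_lc_l(U_l+U_l^*).
\]
After inserting identity factors, there is a common $r\ge2$ such that $U_l=U_{l,r}\cdots U_{l,1}$ with orthogonal $\mathcal E$-operators $U_{l,j}$.

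For $x\in V$ and a family $y=(y_{l,j})$ in $V$, with $1\le j\le r-1$, consider the quadratic form
\[
q(x,y)=\sum_lc_l\Big(r\sum_{j=1}^r\|y_{l,j}-U_{l,j}y_{l,j-1}\|^2-2\|x\|^2\Big),\qquad y_{l,0}=y_{l,r}=x .
\]
The families $y$ form a module $H'\otimes\R_n$. Because $U_{l,j}^*U_{l,j}=\id$, expanding the squares produces only squared norms of the variables and terms $\langle U_{l,j}y_{l,j-1},y_{l,j}\rangle$. Hence $q$ is the form of a self-adjoint $\mathcal E$-operator $\Lambda$. If $x=0$, then $q\ge0$, and $q=0$ forces $y_{l,1}=0$, then $y_{l,2}=0$, and so on. Thus the diagonal block of $\Lambda$ on $H'\otimes\R_n$ is positive definite.

We compute the Schur complement of this block by minimizing over $y$. Put $z_j=U_{l,r}\cdots U_{l,j+1}y_{l,j}$. The inner sum becomes $\sum_{j=1}^r\|z_j-z_{j-1}\|^2$, with $z_0=U_lx$ and $z_r=x$, and its minimum is $\|x-U_lx\|^2/r$. Therefore
\[
\min_yq(x,y)=\sum_lc_l\big(\|x-U_lx\|^2-2\|x\|^2\big)=\langle Sx,x\rangle .
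\]
So the Schur complement is $S$. It follows that $\Lambda$ is invertible, that the upper left block of $\Lambda^{-1}$ is $S^{-1}$, and that $\Lambda$ is positive definite if $S$ is. Put $\Delta_k=\id\oplus k\id$ and $T^{(k)}=\Delta_k\Lambda\Delta_k$. Then $(T^{(k)})^{-1}=\Delta_k^{-1}\Lambda^{-1}\Delta_k^{-1}$ tends to $S^{-1}\oplus0$.
\end{proof}

\subsection{Noncommuting operators}

\begin{theorem}\label{tuples}
Let $T=T_0+e_1T_1+\dots+e_nT_n$ range over the positive definite paravector operators whose components are real matrices of arbitrary size. All of them satisfy $\beta(T,\psi_\mu)=\beta(T^*,\psi_\mu)=K_\mu(T)=1$, and
\[
\sup_TL_\mu(T)=\kappa_n,\qquad\sup_TL_\mu^\op(T)=2^{\lfloor n/2\rfloor}.
\]
In the bisectorial case, for $n\ge2$, the same holds when $T$ ranges over the self-adjoint invertible operators $e_1T_1+\dots+e_nT_n$ whose components are real matrices.
\end{theorem}

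\begin{proof}
The spectral theorem gives $K_\mu(T)=1$. The upper bounds follow from \eqref{betaone} and Theorem \ref{main}.

For the lower bounds we first make an observation. Suppose that \eqref{limit} holds for self-adjoint operators $T^{(k)}$ and $S$ with eigenvalues in $G$. If $g\in\Psi(\Sec_\mu)$, the function $x\mapsto g(1/x)$ extends continuously to $G\cup\{0\}$ with the value $0$ at the origin. So $g(T^{(k)})\to g(S)\oplus0$. Left multiplications preserve both summands, and \eqref{split} gives
\begin{equation}\label{flimit}
f(T^{(k)})\longrightarrow f(S)\oplus0,\qquad f\in\Psi_L(\Sec_\mu).
\end{equation}
Now apply Lemma \ref{linear}, with $\mathcal E=\{1,e_1,\dots,e_n\}$, to the positive definite operator $S$ of Proposition \ref{extremal}. By \eqref{flimit} the two suprema are at least $\kappa_n/(1+\varepsilon)$ and $2^{\lfloor n/2\rfloor}/(1+\varepsilon)$. This proves the first assertion.

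For the second one take the odd operator $S$ of Proposition \ref{extremal}. Then $Z=\bar e_1S$ is even and invertible. Put
\[
\widehat Z=\begin{pmatrix}0&Z^*\\Z&0\end{pmatrix},\qquad
\widehat S=\begin{pmatrix}0&(e_1\widehat Z)^*\\e_1\widehat Z&0\end{pmatrix}.
\]
The set $\mathcal E=\{\bar e_1e_j:1\le j\le n\}$ contains $1$ and generates the even subalgebra. So Lemma \ref{linear} gives self-adjoint invertible $\mathcal E$-operators $\Lambda_k$ with $\Lambda_k^{-1}\to\widehat Z^{-1}\oplus0$. The operators
\[
T^{(k)}=\begin{pmatrix}0&(e_1\Lambda_k)^*\\e_1\Lambda_k&0\end{pmatrix}
\]
are self-adjoint, invertible and of the form $e_1T_1+\dots+e_nT_n$. After reordering the summands, their inverses tend to $\widehat S^{-1}\oplus0$. Moreover $\widehat S(x,0,0,x)=(Sx,0,0,Sx)$, and the vectors $(x,0,0,x)$ form a two-sided submodule. Hence $\|f(\widehat S)\|\ge\|f(S)\|$ for all $f\in\Psi_L(\Sec_\mu)$, and we conclude by applying \eqref{flimit} to $\widehat S$.
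\end{proof}

\subsection{Commuting operators}
In order to include unbounded operators, we express commutativity through the resolvent.

\begin{definition}
An operator $T\in\Omega$ on $H\otimes\R_n$ has commuting components if there is a norm closed commutative algebra $\mathcal C\subset\mathcal B(H)$ such that $Q_s(T)$ and $TQ_s(T)$ belong to $\mathcal C+e_1\mathcal C+\dots+e_n\mathcal C$ for all $s$ in the $S$-resolvent set.
\end{definition}

\begin{example}
A bounded paravector operator $T\in\Omega$ with commuting $T_0,\dots,T_n$ satisfies this definition. Let $\mathcal C$ be the bicommutant of the $T_j$, and put $\underline T=\sum_{j\ge1}e_jT_j$. Since $\underline T^2=-\sum_{j\ge1}T_j^2$, the set $\mathcal C+\mathcal C\underline T$ is an algebra which contains $T$. If $B=p_0+p_1\underline T$ is an element of it that is invertible on $V$, then so is $JBJ=p_0-p_1\underline T$. Their product is then an invertible element of $\mathcal C$, and so $B^{-1}\in\mathcal C+\mathcal C\underline T$.

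The same computation on Fourier symbols applies to the Dirac operator $\sum_je_j\partial_{x_j}$ on $L^2(\R^n)\otimes\R_n$, with $\mathcal C$ the algebra of bounded translation invariant operators.
\end{example}

\begin{theorem}\label{commuting}
Let $T\in\Omega$ act on a Hilbert module over $\R_n$ and have commuting components. Then, for every $n$,
\[
L_\mu^\op(T)\le\sqrt5\,\beta(T,\psi_\mu)\,\beta(T^*,\psi_\mu).
\]
\end{theorem}

\begin{proof}
Let $\beta,\beta_*$ be the two constants, which we assume finite. We suppress the variable $t$ and write $\int$ for the integral over $G$ with respect to $dt/|t|$. By the proof of Lemma \ref{complex}, $X=\psi_\mu(tT)$ is a norm convergent integral of real combinations of $Q_s(T)$ and $TQ_s(T)$. Hence $X=X_0+Y$, where $Y=\sum_{j=1}^ne_jX_j$ and $X_0,\dots,X_n\in\mathcal C$.

For $h\in H$ we have $\|X(h\otimes1)\|^2=\sum_{j=0}^n\|X_jh\|^2$, and likewise for $X^*$. Applying the quadratic estimates to each component of $u$ and of $v$, we get
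\begin{equation}\label{comp}
\int\sum_{j=0}^n\|X_ju\|^2\le\beta^2\|u\|^2,\qquad\int\sum_{j=0}^n\|X_j^*v\|^2\le\beta_*^2\|v\|^2 .
\end{equation}
Since $Y^*=(X^*-JX^*J)/2$, we also have $\int\|Y^*v\|^2\le\beta_*^2\|v\|^2$.

The $X_j$ commute with each other, so $Y^2=-\sum_{j\ge1}X_j^2$. They also commute with every left multiplication. For $a\in\R_n$ this gives
\[
X^2a=(X_0+2Y)\,a\,X_0-\sum_{j=1}^nX_j\,a\,X_j ,
\]
where $a$ now stands between the two factors. Using $\|(X_0+2Y)^*v\|^2=\|X_0^*v\|^2+4\langle X^*v,Y^*v\rangle$, we obtain
\[
|\langle X^2au,v\rangle|\le|a|_\op\Big(\sum_{j=0}^n\|X_ju\|^2\Big)^{1/2}\Big(\sum_{j=0}^n\|X_j^*v\|^2+4\|X^*v\|\,\|Y^*v\|\Big)^{1/2}.
\]
We take $a=b_f(t)$ and integrate. By \eqref{rep}, \eqref{bf}, \eqref{comp} and the Cauchy--Schwarz inequality,
\[
|\langle f(T)u,v\rangle|\le\|f\|_{\infty,\op}\,\beta\|u\|\,(\beta_*^2+4\beta_*^2)^{1/2}\|v\| .\qedhere
\]
\end{proof}

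\begin{remark}
We do not know the best constant in Theorem \ref{commuting}. For $n\ge2$ it is at least $\sqrt2$. To see this, let $O$ be the rotation of $\R^2$ by $\pi/2$, and let $P_\pm=(\id\pm O\otimes e_1)/2$. With two points from Lemma \ref{interp}, the operator $T=\lambda_1P_++\lambda_2P_-$ is positive definite and has commuting components. Choose $f$ with $f(\lambda_1)=1$, $f(\lambda_2)=e_2$ and $\|f\|_{\infty,\op}\le1+\varepsilon$. If $u=P_+u$, then $e_2u=P_-e_2u$, and so $f(T)u=u+e_2u$ has norm $\sqrt2\|u\|$.
\end{remark}

\end{document}
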